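\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Approximate conjugacy of group actions and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a countably infinite group has property (T) if and only if approximate conjugacy implies conjugacy for its free ergodic probability-measure-preserving actions. This answers a question of Aaserud and Popa. For every non-amenable group without property (T), we find continuum many approximately conjugate, free, weakly mixing actions whose crossed products are pairwise non-isomorphic.
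\end{abstract}

\section{Introduction}

This paper compares conjugacy of probability-measure-preserving (p.m.p.) actions with the approximate version of it studied by Aaserud and Popa \cite{ap}. We begin with the definitions and with what is known.

Let $G$ be a countably infinite group. All probability spaces are standard, and null sets are ignored. Two p.m.p.\ actions $\alpha,\beta$ of $G$ on $(X,\mu)$ are \textit{approximately conjugate} if there are automorphisms $R_n$ of $(X,\mu)$ such that
\[
\lim_{n\to\infty}\mu(\{\,x\in X\mid R_n\alpha(g)R_n^{-1}x\neq\beta(g)x\,\})=0\quad\text{for every } g\in G.
\]
Two free ergodic actions are \textit{orbit equivalent} if their orbit equivalence relations are isomorphic, and \textit{W$^*$-equivalent} if their crossed product II$_1$ factors are isomorphic. Conjugacy implies orbit equivalence, which implies W$^*$-equivalence.

We give the space of actions on $(X,\mu)$ its weak topology \cite{ke}. An equivalence relation on a set of actions is \textit{classifiable by countable structures} if there is a Borel assignment of countable structures to these actions under which equivalence corresponds exactly to isomorphism.

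If $G$ is amenable, then all free actions of $G$ are approximately conjugate, by the Ornstein--Weiss theory (\cite{ow}; see also \cite{gi}). They are far from being conjugate: conjugacy of free ergodic actions is not classifiable by countable structures \cite{fw}. Groups with property (T) behave in the opposite way, because of a local rigidity phenomenon that goes back to Hjorth \cite{hj2}. Aaserud and Popa obtained the following:

\begin{theorem}[{\cite[3.7 and 3.11]{ap}}]\label{thm-ap}
If $G$ has property (T), then approximately conjugate free ergodic actions of $G$ are conjugate. If $G$ has an infinite amenable quotient, then $G$ has continuum many non-conjugate actions that are all approximately conjugate.
\end{theorem}

Many groups fall under neither statement, for example Thompson's group $V$, which is simple, non-amenable and without property (T). The remaining case was left open:

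\begin{question}[{\cite[Introduction]{ap}}]\label{question}
Does every group without property (T) have many approximately conjugate actions that are not conjugate?
\end{question}

We answer this question affirmatively. For non-amenable groups, the actions can even be distinguished by their crossed products. Let $\T=\mathbb R/\Z$, write $|r|$ for the distance from $r\in\T$ to $0$, and consider the subgroup
\[
L=\Bigl\{\,u\in\T^\N\Bigm|\sum_n|u_n|^2<\infty\,\Bigr\}.
\]

\begin{theorem}\label{main}
Let $G$ be a countable non-amenable group without property (T). There exist free p.m.p.\ actions $\alpha_t$ of $G$ on a common probability space, depending continuously on $t\in\T^\N$, and an $L$-invariant dense $G_\delta$ set $\Omega\subset\T^\N$, with the following properties:
\begin{enumerate}
\item The actions $\alpha_t$ are all approximately conjugate.
\item If $s-t\in L$, then $\alpha_s$ and $\alpha_t$ are conjugate.
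\item For $t\in\Omega$, the action $\alpha_t$ is weakly mixing.
\item For $t\in\Omega$, the set of $s\in\Omega$ such that $\alpha_s$ is W$^*$-equivalent to $\alpha_t$ is a union of countably many cosets of $L$.
\end{enumerate}
If $G$ has the Haagerup property, then ``weakly mixing'' can be replaced by ``mixing''.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be a countably infinite group, and consider its free ergodic p.m.p.\ actions.
\begin{enumerate}
\item Approximate conjugacy implies conjugacy if and only if $G$ has property (T).
\item Approximate conjugacy implies orbit equivalence if and only if $G$ is amenable or has property (T). The same holds for W$^*$-equivalence.
\end{enumerate}
Whenever one of these implications fails, some approximate conjugacy class contains continuum many classes of the relation in question, and that relation is not classifiable by countable structures on it.
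\end{corollary}

Every non-amenable group has continuum many orbit inequivalent actions. This is due to Epstein \cite{ep}, after work of Gaboriau--Popa \cite{gp} and Ioana \cite{io}, and non-classifiability is proved in \cite{ikt}. Tucker-Drob \cite{td} showed that conjugacy is not classifiable by countable structures on the weak equivalence class of any free action. Corollary \ref{cor} finds such complexity inside a single class of the finer relation of approximate conjugacy.

The actions $\alpha_t$ are circle extensions. Their cocycles are sums of coboundaries of almost invariant sets, a familiar use of the failure of strong ergodicity (compare \cite{js} and \cite{ke}). The difficulty is that an isomorphism between two extensions need not respect their base, so that non-cohomologous cocycles might give isomorphic actions. To overcome this, in Section 2 we extend the base and record its points in the translation part of an affine cocycle on $\T^2$. The construction uses the theorem of Gaboriau--Lyons \cite{gl} and a cocycle version of Epstein's co-induction \cite{ep}. For free products, the idea of storing prescribed data in a rigid action appears in the work of Gaboriau \cite{ga} and Ioana--Vaes \cite{iv}. In Section 3, we recover the base by a separability argument of the kind used in \cite{gp} and \cite{io}, and deduce Theorem \ref{main} and Corollary \ref{cor}. Our examples are never strongly ergodic, and we determine their W$^*$-equivalence classes only up to the countable ambiguity in (4).

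\section{An extension that records its base}

This section is devoted to Lemma \ref{extension}. Write $\chi(r)=\exp(2\pi i r)$ for $r\in\T$, so that the characters of $\T^2$ are the functions $v\mapsto\chi(m\cdot v)$ with $m\in\Z^2$.

Let $F$ be the free group with basis $h_1,h_2,h_3$. Fix an injective homomorphism $\rho\colon F\to\SL(2,\Z)$ such that $\rho(h)$ does not have the eigenvalue $1$ for any $h\neq e$. For example, by ping-pong, high powers of three hyperbolic matrices with pairwise distinct fixed points on the projective line freely generate a group whose non-trivial elements are all hyperbolic.

\begin{lemma}\label{extension}
Suppose that $G$ and $F$ have free p.m.p.\ actions on $(W,\omega)$ with $Fw\subset Gw$ for almost every $w$. Define $\delta\colon F\times W\to G$ by $hw=\delta(h,w)w$, and let $\tau\colon W\to\T^2$ be an injective Borel map.

Then there exist a p.m.p.\ action $G\curvearrowright(X,\mu)$, a factor map $\sigma\colon X\to W$ and a Borel map $p\colon X\to\T^2$ with the following properties, where $F$ acts on $X$ by $hx=\delta(h,\sigma(x))x$:
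\begin{enumerate}
\item[(a)] For every $g\in G\setminus\{e\}$, we have $p(gx)\neq p(x)$ almost everywhere.
\item[(b)] We have $p(h_ix)=\rho(h_i)p(x)$ for $i=1,2$, and
\[
p(h_3x)=\rho(h_3)p(x)+\tau(\sigma(x)).
\]
\item[(c)] The space $L^2(X)$ is an orthogonal sum of closed $L^\infty(W)$-submodules $H_S$, indexed by the finite subsets $S$ of $G$. We have $H_\emptyset=L^2(W)$, and $f\mapsto f\circ g$ maps $H_S$ onto $H_{Sg}$ for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
After discarding a null set, both actions are free at every point and $Fw\subset Gw$ for every $w$. Define affine automorphisms of $\T^2$ by
\[
\theta(h_i,w)v=\rho(h_i)v\quad(i=1,2),\qquad \theta(h_3,w)v=\rho(h_3)v+\tau(w).
\]
Since $F$ is free, $\theta$ extends uniquely to $F\times W$ so that $\theta(hh',w)=\theta(h,h'w)\theta(h',w)$. The linear part of $\theta(h,w)$ is $\rho(h)$.

For $w\in W$, let $K_w$ be the set of functions $\xi\colon Gw\to\T^2$ such that
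\[
\xi(hw')=\theta(h,w')\xi(w')\quad\text{for all }h\in F\text{ and }w'\in Gw.
\]
Choose one point in each $F$-orbit contained in $Gw$. The values of $\xi\in K_w$ at these points can be prescribed arbitrarily, and they determine $\xi$. Let $\kappa_w$ be the probability measure on $K_w$ under which these values are independent and Haar distributed. It does not depend on the chosen points, because each $\theta(h,w')$ preserves the Haar measure. In particular, $(K_w,\kappa_w)$ depends only on the orbit $Gw$.

We set
\[
X=\{\,(w,\xi)\mid w\in W,\ \xi\in K_w\,\},\qquad \mu=\int_W\kappa_w\,d\omega(w).
\]
Through the bijections $g\mapsto gw$, the set $X$ is a Borel subset of $W\times(\T^2)^G$. The field $w\mapsto\kappa_w$ is measurable, as one sees by choosing in each $F$-orbit the point $gw$ for which $g$ comes first in a fixed enumeration of $G$. The formula $g(w,\xi)=(gw,\xi)$ defines an action of $G$ preserving $\mu$. Put $\sigma(w,\xi)=w$ and $p(w,\xi)=\xi(w)$. Then $h(w,\xi)=(hw,\xi)$, and (b) holds by the definition of $K_w$.

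To check (a), fix $g\neq e$ and $w\in W$. If $gw\notin Fw$, then $\xi(gw)$ and $\xi(w)$ are independent and Haar distributed under $\kappa_w$, so they differ almost surely. If $gw=hw$ with $h\in F$, then $h\neq e$ and $\det(\rho(h)-1)\neq0$. The equation $\theta(h,w)v=v$ thus has only finitely many solutions $v\in\T^2$, and again $\xi(gw)\neq\xi(w)$ almost surely.

We turn to (c). The transposed matrices $\rho(h)^{\mathsf T}$ form a group acting freely on $\Z^2\setminus\{0\}$. Let $\Sigma$ be a set of representatives for its orbits. Given $w'\in Gw$, $h\in F$ and $m\in\Z^2$, the function $\xi\mapsto\chi(m\cdot\xi(hw'))$ on $K_w$ is a multiple of $\chi(\rho(h)^{\mathsf T}m\cdot\xi(w'))$ by a constant of modulus one. As $(h,m)$ runs through $F\times\Sigma$, we therefore obtain each non-trivial character of $\xi(w')$ exactly once, up to such constants.

For a finite set $S\subset G$ and $\mathbf m=(m_g)_{g\in S}\in\Sigma^S$, define
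\[
f_{S,\mathbf m}(w,\xi)=\prod_{g\in S}\chi(m_g\cdot\xi(gw))
\]
if the points $gw$ with $g\in S$ lie in distinct $F$-orbits, and $f_{S,\mathbf m}(w,\xi)=0$ otherwise. The empty product is $1$. By the preceding paragraph, for each $w$ the non-zero functions $f_{S,\mathbf m}(w,\cdot)$ form an orthonormal basis of $L^2(K_w,\kappa_w)$. Let $H_S$ be the closed linear span of the sets $L^\infty(W)f_{S,\mathbf m}$ with $\mathbf m\in\Sigma^S$. Then $L^2(X)=\bigoplus_SH_S$ and $H_\emptyset=L^2(W)$. Finally, $f_{S,\mathbf m}\circ g=f_{Sg,\mathbf m'}$, where $m'_{kg}=m_k$ for $k\in S$. This gives (c).
\end{proof}

\section{Proof of the Main Theorem}

We use three known results. The first supplies the almost invariant sets.

\begin{lemma}[\cite{cw}; {\cite[Chapter 2]{ccjjv}}]\label{CW}
If $G$ does not have property (T), then there exist a weakly mixing p.m.p.\ action $G\curvearrowright(Y_0,\nu_0)$ and Borel sets $B_n\subset Y_0$ such that
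\[
\inf_n\nu_0(B_n)(1-\nu_0(B_n))>0\quad\text{and}\quad\lim_n\nu_0(gB_n\bigtriangleup B_n)=0\ \text{ for all }g\in G.
\]
If $G$ has the Haagerup property, then the action can be taken to be mixing.
\end{lemma}

The second allows us to apply Lemma \ref{extension}. It is stated in \cite{gl} for the free group of rank two, which contains a copy of $F$.

\begin{lemma}[\cite{gl}]\label{GL}
If $G$ is non-amenable, then $F$ has a free p.m.p.\ action on $[0,1]^G$ whose orbits are contained in those of the Bernoulli shift of $G$.
\end{lemma}

The third is relative property (T).

\begin{lemma}[\cite{bu}; see also {\cite[1.2]{io}}]\label{relT}
Let $\Lambda$ be a non-amenable subgroup of $\SL(2,\Z)$ and let $\Gamma=\Z^2\rtimes\Lambda$. For every $\varepsilon>0$, there exist a finite set $K\subset\Gamma$ and $\eta>0$ with the following property: in any unitary representation of $\Gamma$, a unit vector that is moved less than $\eta$ by every element of $K$ lies within $\varepsilon$ of a $\Z^2$-invariant vector.
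\end{lemma}

Now let $G$ be non-amenable and without property (T). Take $Y_0$ and $B_n$ as in Lemma \ref{CW}. After passing to a subsequence, we have
\begin{equation}\label{summable}
\sum_n\nu_0(gB_n\bigtriangleup B_n)<\infty\quad\text{for every }g\in G.
\end{equation}
We say that an action is \textit{mixing along} a sequence $g_k\to\infty$ in $G$ if $\int(f\circ g_k)\overline{f'}\to\int f\int\overline{f'}$ for all $L^2$ functions $f,f'$. An action is weakly mixing if and only if it is mixing along some sequence. Fix a sequence $(g_k)$ along which $Y_0$ is mixing.

Let $(Y,\nu)=(Y_0,\nu_0)^\N$ with the diagonal action, which is also mixing along $(g_k)$. Put $b_n(y)=1_{B_n}(y_n)$. For $u\in\T^\N$, define
\[
c_u(g,y)=\sum_nu_n\bigl(b_n(gy)-b_n(y)\bigr)\in\T.
\]
By (\ref{summable}) and the Borel--Cantelli lemma, almost surely $b_n(gy)=b_n(y)$ for all large $n$. Hence $c_u$ is a well-defined cocycle, and $c_s-c_t=c_{s-t}$.

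\begin{lemma}\label{cocycle}
Let $u\in\T^\N$.
\begin{enumerate}
\item If $u\in L$, then $c_u(g,y)=\psi(gy)-\psi(y)$ for some Borel map $\psi\colon Y\to\T$.
\item If $u\notin L$, then for all $f,f'\in L^2(Y)$,
\[
\lim_{k\to\infty}\int_Y\chi(c_u(g_k,y))f(g_ky)\overline{f'(y)}\,d\nu(y)=0.
\]
\item If a non-zero $f\in L^2(Y)$ satisfies $f(gy)=\chi(c_u(g,y))f(y)$ for all $g\in G$, then $u\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent each $u_n$ by a number in $[-1/2,1/2]$. The functions $u_n(b_n-\nu_0(B_n))$ are independent, with mean zero and summable variances. Their sum converges almost everywhere, and we take $\psi$ to be this sum modulo $1$.

(2) By density, we may suppose that $f$ and $f'$ are bounded by $1$ and depend only on the first $N$ coordinates. Let $N'>N$. Since the coordinates are independent, the modulus of the integral is at most
\[
\prod_{N<n\leq N'}\left|\int_{Y_0}\chi(u_n1_{B_n}(g_ky))\,\overline{\chi(u_n1_{B_n}(y))}\,d\nu_0(y)\right|.
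\]
As $k\to\infty$, this product converges to
\[
\prod_{N<n\leq N'}\left|\int_{Y_0}\chi(u_n1_{B_n})\,d\nu_0\right|^2=\prod_{N<n\leq N'}\Bigl(1-4\nu_0(B_n)(1-\nu_0(B_n))\sin^2(\pi u_n)\Bigr).
\]
The last product tends to $0$ as $N'\to\infty$, because $\sum_n\sin^2(\pi u_n)=\infty$.

(3) If $u\notin L$, apply (2) to $-u$ with $f'=f$. The integrals all equal $\|f\|_2^2$, so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=[0,1]^G\times Y$, with the product of the Bernoulli shift and the action on $Y$. This action is free. The $F$-action of Lemma \ref{GL} lifts to a free p.m.p.\ action on $W$: an element of $F$ moves both coordinates by the element of $G$ by which it moves the first. Choose an injective Borel map $\tau\colon W\to\T^2$, and let $\delta$, $(X,\mu)$, $\sigma$ and $p$ be as in Lemma \ref{extension}.

Let $Z=X\times\T$, with the product $\zeta$ of $\mu$ and the Haar measure. We regard functions on $X$ as functions on $Z$. We write $y$ for the natural map from $X$ or $Z$ to $Y$, and $r\colon Z\to\T$ for the second coordinate. For $t\in\T^\N$, define $g^t=\alpha_t(g)$ by
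\[
g^t(x,r)=\bigl(gx,\ r+c_t(g,y(x))\bigr).
\]
The action $\alpha_t$ is free, since it factors onto $W$. For almost every $y$, the map $t\mapsto c_t(g,y)$ is continuous, so $\alpha_t$ depends continuously on $t$. Set
\[
\Omega=\{\,t\in\T^\N\mid jt\notin L\text{ for every }j\in\Z\setminus\{0\}\,\}.
\]
This set is $L$-invariant. It is a dense $G_\delta$, because the sets $\{\,t\mid\sum_n|jt_n|^2\leq N\,\}$ with $j\neq0$ and $N\in\N$ are closed and nowhere dense.

\begin{claim}\label{claim-approx}
Properties (1) and (2) hold.
\end{claim}

\begin{proof}
For a Borel map $\psi\colon Y\to\T$, let $R_\psi(x,r)=(x,r+\psi(y(x)))$. Conjugating $\alpha_t$ by $R_\psi$ adds $\psi(gy)-\psi(y)$ to the cocycle $c_t$. If $s-t\in L$, then Lemma \ref{cocycle} (1) provides $\psi$ with $R_\psi\alpha_tR_\psi^{-1}=\alpha_s$. For arbitrary $s$ and $t$, take $\psi=\sum_{n\leq N}(s_n-t_n)b_n$. Then $R_\psi g^tR_\psi^{-1}$ agrees with $g^s$ outside a set of measure at most $\sum_{n>N}\nu_0(gB_n\bigtriangleup B_n)$, which tends to $0$ by (\ref{summable}).
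\end{proof}

\begin{claim}\label{claim-mixing}
For $t\in\Omega$, the action $\alpha_t$ is mixing along $(g_k)$.
\end{claim}

\begin{proof}
It is enough to test the functions $f(x)\chi(jr)$ and $f'(x)\chi(j'r)$, where $j,j'\in\Z$, $f\in H_S$ and $f'\in H_{S'}$. If $j\neq j'$, then their correlations and the product of their means all vanish. If $j=j'$, then the correlation at $g_k$ is
\[
J_k=\int_X\chi\bigl(jc_t(g_k,y(x))\bigr)f(g_kx)\overline{f'(x)}\,d\mu(x).
\]
By Lemma \ref{extension} (c), this is the inner product of an element of $H_{Sg_k}$ with $f'$.

Suppose that $S$ or $S'$ is non-empty. Then $Sg_k\neq S'$ for large $k$, so $J_k=0$ for large $k$. The product of the means is also $0$.

Suppose that $S=S'=\emptyset$. We may take each of $f,f'\in L^2(W)$ to be the product of a function on $[0,1]^G$ and a function on $Y$, and then $J_k$ is a product of two integrals. If $j\neq0$, then $jt\notin L$, and $J_k\to0$ by Lemma \ref{cocycle} (2). If $j=0$, then $J_k$ tends to the product of the means, since both $[0,1]^G$ and $Y$ are mixing along $(g_k)$.
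\end{proof}

This proves (3). If $G$ has the Haagerup property, we take $Y_0$ mixing. Then $(g_k)$ can be any sequence tending to infinity, and so $\alpha_t$ is mixing for $t\in\Omega$.

It remains to prove (4). By (2), the set described there is a union of cosets of $L$. Assume, for a contradiction, that there is an uncountable set $I\subset\Omega$, whose elements lie in distinct cosets, such that the factors $L^\infty(Z)\rtimes_{\alpha_t}G$ with $t\in I$ are all isomorphic. We identify them with a single II$_1$ factor $M$. These identifications preserve the trace, and $L^2(M)$ is separable. Let $A_t\subset M$ be the copy of $L^\infty(Z)$ corresponding to $t$.

For $m\in\Z^2$, let $u_t(m)\in A_t$ be the function $\chi(m\cdot p)$, and let $d_t\in A_t$ be the function $\chi(r)$. The formula $h^tz=\delta(h,\sigma(z))^tz$ defines an action of $F$ on $Z$ inside the orbits of $\alpha_t$, which lifts the action of $F$ on $X$. The corresponding canonical unitaries $v_t(h)\in M$ form a representation of $F$, with $v_t(h)^*fv_t(h)=f\circ h^t$ for $f\in A_t$. Lemma \ref{extension} (b) gives
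\[
v_t(h)^*u_t(m)v_t(h)=u_t(\rho(h)^{\mathsf T}m)\quad\text{for }h\in\langle h_1,h_2\rangle.
\]
These unitaries therefore define a representation $U_t$ in $M$ of $\Gamma=\Z^2\rtimes\Lambda$, where $\Lambda$ is the free group consisting of the matrices $(\rho(h)^{\mathsf T})^{-1}$ with $h\in\langle h_1,h_2\rangle$.

Let $\varepsilon=1/20$, and take $K$ and $\eta$ from Lemma \ref{relT}. By separability, there are distinct $s,t\in I$ such that
\begin{equation}\label{close}
\max_{\gamma\in K}\|U_s(\gamma)-U_t(\gamma)\|_2<\eta,\quad\|v_s(h_3)-v_t(h_3)\|_2<\varepsilon,\quad\|d_s-d_t\|_2<\varepsilon.
\end{equation}
We will show that $s-t\in L$. The next claim follows the arguments of \cite{gp} and \cite{io}.

\begin{claim}\label{claim-partial}
There exist a partial isometry $a\in M$ and a measure-preserving isomorphism $\varphi\colon D\to D'$ between Borel subsets of $Z$ with the following properties:
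\begin{enumerate}
\item[(i)] We have $\|a-1\|_2\leq3\varepsilon$ and $u_s(m)a=au_t(m)$ for all $m\in\Z^2$.
\item[(ii)] We have $a^*a=1_D\in A_t$ and $aa^*=1_{D'}\in A_s$. For $f\in A_s$, the element $a^*fa$ is the function $(f\circ\varphi)1_D\in A_t$.
\item[(iii)] The map $\varphi$ sends points of $D$ in the same $\alpha_t$-orbit to points in the same $\alpha_s$-orbit, and $p\circ\varphi=p$ on $D$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Gamma$ act on $L^2(M)$ by $\xi\mapsto U_s(\gamma)\xi U_t(\gamma)^*$, and let $\xi$ be the projection of $1$ onto the $\Z^2$-invariant vectors. By (\ref{close}) and Lemma \ref{relT}, we have $\|\xi-1\|_2\leq\varepsilon$. The vector $\xi$ lies in the closed convex hull of the unitaries $u_s(m)u_t(m)^*$, so it is an element of $M$ of norm at most $1$.

Let $\xi=a|\xi|$ be the polar decomposition. Since $u_s(m)\xi u_t(m)^*=\xi$, uniqueness of the polar decomposition gives $u_s(m)a=au_t(m)$. Moreover,
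\[
\|a-\xi\|_2\leq\|1-|\xi|\|_2\leq\|1-\xi^*\xi\|_2\leq2\varepsilon.
\]
This proves (i).

If an element of $L^\infty(Z)\rtimes_{\alpha_t}G$ commutes with every $u_t(m)$, then its Fourier coefficient at $g$ is supported on the set where $p(g^{-1}x)=p(x)$. By Lemma \ref{extension} (a), the commutant of the $u_t(m)$ in $M$ is therefore $A_t$. The same holds for $s$. It now follows from (i) that $a^*A_sa\subset A_t$ and $aA_ta^*\subset A_s$. Thus $a^*a=1_D\in A_t$ and $aa^*=1_{D'}\in A_s$ for some sets $D,D'$, and conjugation by $a$ is a trace-preserving isomorphism between the Cartan inclusions
\[
A_t1_D\subset1_DM1_D\quad\text{and}\quad A_s1_{D'}\subset1_{D'}M1_{D'}.
\]
By \cite{fm}, its restriction to $A_t1_D$ is induced by an isomorphism $\varphi\colon D\to D'$ of the restricted orbit equivalence relations. Finally, $a^*u_s(m)a=u_t(m)1_D$ for every $m$, which says that $p\circ\varphi=p$ on $D$.
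\end{proof}

We now use the third generator of $F$ to recover the base $W$.

\begin{claim}\label{claim-base}
There is a Borel set $D_1\subset D$ such that $\zeta(Z\setminus D_1)\leq49\varepsilon^2$ and $\sigma\circ\varphi=\sigma$ on $D_1$.
\end{claim}

\begin{proof}
Put $p'(x)=p(h_3x)$ for $x\in X$. The element $u'_t(m)=v_t(h_3)^*u_t(m)v_t(h_3)$ of $A_t$ is the function $\chi(m\cdot p')$, and likewise for $s$. Let
\[
a'=v_s(h_3)^*a\,v_t(h_3)\quad\text{and}\quad q=a^*a'.
\]
Then $u'_s(m)a'=a'u'_t(m)$. By (\ref{close}), we have $\|a'-1\|_2\leq4\varepsilon$, and hence $\|q-1\|_2\leq7\varepsilon$. Since $aa^*\in A_s$ commutes with $u'_s(m)$,
\[
q\,u'_t(m)=a^*u'_s(m)a'=\bigl(a^*u'_s(m)a\bigr)q.
\]
Apply the trace-preserving conditional expectation $E$ onto $A_t$. By Claim \ref{claim-partial} (ii), we obtain the following identity of functions on $Z$, for every $m\in\Z^2$:
\[
E(q)\,\chi(m\cdot p')=\chi\bigl(m\cdot(p'\circ\varphi)\bigr)1_D\,E(q).
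\]
Let $D_1$ be the set where $E(q)\neq0$. The identity shows that $D_1\subset D$ and that $p'\circ\varphi=p'$ on $D_1$. Also $\zeta(Z\setminus D_1)\leq\|E(q)-1\|_2^2\leq49\varepsilon^2$.

By Lemma \ref{extension} (b), we have $\tau\circ\sigma=p'-\rho(h_3)p$. Both $p$ and $p'$ are unchanged by $\varphi$ on $D_1$, and $\tau$ is injective, so the claim follows.
\end{proof}

Define $\Phi(z)=\chi(r(\varphi(z))-r(z))$ for $z\in D$, and $\Phi=0$ elsewhere. As an element of $A_t$, this function is $a^*d_sad_t^*$, so
\begin{equation}\label{Phi}
\|\Phi-1\|_2\leq2\|a-1\|_2+\|d_s-d_t\|_2\leq7\varepsilon.
\end{equation}
Suppose that $z$ and $g^tz$ both belong to $D_1$. By Claim \ref{claim-partial} (iii), we have $\varphi(g^tz)=k^s\varphi(z)$ for some $k\in G$. Applying $\sigma$ and Claim \ref{claim-base}, we get $g\sigma(z)=k\sigma(z)$. Hence $k=g$, since $G$ acts freely on $W$. Claim \ref{claim-base} also gives $y(\varphi(z))=y(z)$. Comparing the circle coordinates, we find
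\begin{equation}\label{equivariant}
\Phi(g^tz)=\chi\bigl(c_{s-t}(g,y(z))\bigr)\Phi(z).
\end{equation}

For $z\in D_1$ and arbitrary $g\in G$, let $\tilde\Phi(g^tz)$ be the right-hand side of (\ref{equivariant}). This is well defined, by (\ref{equivariant}) and the cocycle identity. Since $\alpha_t$ is ergodic, $\tilde\Phi$ is defined almost everywhere on $Z$. It has modulus one, agrees with $\Phi$ on $D_1$, and satisfies (\ref{equivariant}) for every $g$ and almost every $z\in Z$.

Let $f\in L^2(Y)$ be the conditional expectation of $\tilde\Phi$ with respect to the factor map $y\colon Z\to Y$. Then $f(gy)=\chi(c_{s-t}(g,y))f(y)$ for all $g\in G$. By (\ref{Phi}) and Claim \ref{claim-base},
\[
\left|\int_Yf\,d\nu-1\right|\leq\|\Phi-1\|_2+2\zeta(Z\setminus D_1)\leq7\varepsilon+98\varepsilon^2<1.
\]
Thus $f\neq0$, and Lemma \ref{cocycle} (3) gives $s-t\in L$. This contradicts the choice of $I$, and (4) is proved.
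\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $G$ has property (T), then all three implications hold by Theorem \ref{thm-ap}.

Suppose that $G$ is amenable. All its free ergodic actions are orbit equivalent \cite{ow0}, hence W$^*$-equivalent, and they are all approximately conjugate. The Bernoulli shifts of different entropies are pairwise non-conjugate \cite{ow}, and conjugacy is not classifiable by countable structures \cite{fw}.

Suppose finally that $G$ is non-amenable and does not have property (T), and take the family of Theorem \ref{main}. The constant sequences with irrational value belong to the set $\Omega$ constructed above and lie in distinct cosets of $L$. By (4), continuum many of the actions $\alpha_t$ with $t\in\Omega$ are pairwise not W$^*$-equivalent. By (1), they are all approximately conjugate.

For non-classifiability, let the real Hilbert space $\ell^2$ act on $\T^\N$ by translation. The orbits are the cosets of $L$, which are dense and meager. Every neighborhood of a point $t$ contains an open set $U\ni t$ obtained by restricting finitely many coordinates to open arcs. Each point of $U$ that differs from $t$ in finitely many coordinates can be reached from $t$ by arbitrarily small steps in $\ell^2$ without leaving $U$, and such points are dense in $U$. Hence the action is turbulent. By Hjorth's theorem \cite[Chapter 3]{hj1}, a Borel map that assigns isomorphic countable structures to points in the same orbit sends a comeager set into one isomorphism class.

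Assume that conjugacy, orbit equivalence or W$^*$-equivalence is classifiable by countable structures on $\{\,\alpha_t\mid t\in\Omega\,\}$. Compose the classifying map with $t\mapsto\alpha_t$ on $\Omega$, and extend it by a constant outside $\Omega$. By (2), Hjorth's theorem applies, so the actions $\alpha_t$ are W$^*$-equivalent to each other for a comeager set of $t\in\Omega$. This is impossible, since by (4) every such set is meager.
\end{proof}

\end{document}
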